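\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Ic}{I_{\mathrm{complete}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{Weakly chordal graphs and closed forms for the\\
$G$-Wishart normalizing constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $G$-Wishart distribution is the standard conjugate prior for Gaussian graphical models, and by default it is used with the identity scale matrix. Its normalizing constant is then a product of gamma functions for chordal graphs and for several families of non-chordal graphs, but it has not been known which property of the graph is responsible. We show that the property is weak chordality: neither the graph nor its complement has an induced cycle of length at least five. For every weakly chordal graph we give an explicit product formula, computable in polynomial time, and a direct sampler that uses no rejection and no Markov chain. Conversely, a graph is weakly chordal if the constants of all its induced subgraphs are products and quotients of factors $\Gamma(\delta+\mu)$, where $\delta$ is the shape parameter.
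\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple undirected graph on $V=\{1,\dots,p\}$, and $\mathbb{S}^p_{\succ0}(G)$ is the cone of positive definite $p\times p$ matrices whose off-diagonal entries vanish outside $E$. The Gaussian graphical model of $G$ consists of the normal distributions whose concentration matrix $K$ lies in this cone. Its conjugate prior is the \emph{$G$-Wishart distribution} \cite{DL,Roverato,AM}. In the parametrization of Uhler, Lenkoski and Richards \cite{ULR}, this prior has normalizing constant
\[
I_G(\delta,D)=\int_{\mathbb{S}^p_{\succ0}(G)}|K|^\delta\exp(-\tr(KD))\dd K ,
\]
where $\delta>-1$, $D$ is positive definite, $|K|$ is the determinant, and $\dd K$ is Lebesgue measure on the free entries of $K$. The customary shape parameter is $2\delta+2$.

The default scale matrix is the identity $\Id_p$, and any diagonal $D$ reduces to it by rescaling. We write $I_G(\delta)=I_G(\delta,\Id_p)$ and denote the corresponding distribution by $\mathcal W_G(\delta)$. The function $G\mapsto I_G(\delta)$ is the one intractable factor in the joint posterior density of $(G,K)$. Algorithms for structure learning therefore either approximate it \cite{MML} or cancel it by the exchange algorithm \cite{MGM}, which requires exact draws from $\mathcal W_G(\delta)$.

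For the complete graph on $p$ vertices,
\begin{equation}\label{complete}
\Ic(\delta)=\pi^{p(p-1)/4}\prod_{j=0}^{p-1}\Gamma\big(\delta+1+\half j\big),
\end{equation}
and a similar product holds for all chordal graphs \cite{DL}. Uhler, Lenkoski and Richards \cite{ULR} represented $I_G(\delta,D)$ for arbitrary $G$ by nested series of differential operators. For $D=\Id_p$ they also found products of gamma functions for two non-chordal families: complete bipartite graphs, and graphs that become chordal when one edge is added. They asked for usable formulas for further classes of graphs. Wong, Moffa and Kuipers \cite{WMK} used Fourier inversion to express $I_G(\delta)$ by gamma and hypergeometric functions for many more graphs. Mohammadi, Massam and Letac \cite{MML} proposed a ratio of gamma functions as an approximation to the effect of deleting an edge, and Wong, Moffa and Kuipers \cite{WMK2} used its inexactness to refute a conjecture of Roverato. A recent account of this literature is in \cite{CGIK}. These works do not determine which graphs have a product formula.

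Exact sampling beyond chordal graphs is also unsettled. Rejection samplers are available \cite{WC}. A direct sampler for all graphs was proposed by Lenkoski \cite{Lenkoski}, but Tjelmeland and Kval{\o}y \cite{TK} have given strong statistical evidence that it does not have the stated distribution.

In this paper we identify the class of graphs behind the product formulas. A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five \cite{Hayward}. The class contains the two families of \cite{ULR}, all chordal graphs and their complements, and all chordal bipartite, permutation and distance-hereditary graphs \cite{BLS}. We prove that, for every weakly chordal $G$ and every $\delta>-1$,
\begin{equation}\label{formula}
I_G(\delta)=\pi^{|E|/2}\prod_{j=0}^{p-1}\Gamma\big(\delta+1+\half j\big)^{a_j},
\end{equation}
where the integers $a_j$ are the coefficients of the polynomial
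\begin{equation}\label{poly}
A_G(x)=\sum_{C}(1-x)^{|C|-1}x^{|\partial C|}=\sum_{j=0}^{p-1}a_jx^j .
\end{equation}
Here $C$ runs over the non-empty vertex sets that induce connected subgraphs, and $\partial C$ is the set of vertices outside $C$ with a neighbor in $C$. The exponents can be computed in polynomial time, and the proof yields a direct sampler for $\mathcal W_G(\delta)$.

We then show that the class cannot be enlarged. If the constants of all induced subgraphs of $G$ are products and quotients of factors $\Gamma(\delta+\mu)$, then $G$ is weakly chordal. Cycles of length at least six and their complements have no product formula even when factors $\Gamma(\lambda\delta+\mu)$ with rational $\lambda$ are allowed. The reference to induced subgraphs is necessary: there is a graph on twelve vertices that is not weakly chordal and whose constant has the shape \eqref{formula}.

The product formula comes from a Schur complement computation, combined with two theorems on weakly chordal graphs \cite{HHM,SS}. The converse uses spherical harmonics, a reciprocity between a graph and its complement, and an $\ell$-adic argument in the spirit of Dwork \cite{Dwork}.

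Section~\ref{sec:wc} contains the product formula (Theorem~\ref{thm:formula}) and the sampler (Theorem~\ref{thm:sampler}). Section~\ref{sec:converse} treats cycles and their complements and proves the characterization (Theorem~\ref{thm:main}). Section~\ref{sec:discussion} discusses consequences and open questions.

\section{Computing $I_G(\delta)$ for weakly chordal graphs}\label{sec:wc}

We first find the effect of adding one edge to an arbitrary graph. We then add edges until the graph is complete, which gives the formula. Reversing the process gives the sampler. We write $G_U$ for the subgraph induced by $U\subseteq V$.

\subsection{Adding one edge}

Let $u,v$ be non-adjacent vertices of $G$, and let $G^e$ be $G$ with the edge $e=\{u,v\}$ added. Let $S$ be the set of common neighbors of $u$ and $v$, let $d=|S|$, and let $Q=V\setminus(S\cup\{u,v\})$. The vertices $u,v$ form a \emph{two-pair} if every path from $u$ to $v$ in $G$ meets $S$. Equivalently, every chordless path between them has exactly two edges. Put
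\[
r_d(\delta)=\pi^{-1/2}\,\frac{\Gamma\big(\delta+\half(d+2)\big)}{\Gamma\big(\delta+\half(d+3)\big)},
\qquad
\xi=K_{uQ}K_{QQ}^{-1}K_{Qv},
\]
with $\xi=0$ if $Q$ is empty.

The identity $I_G=r_dI_{G^e}$ for chordal $G^e$ is Theorem~2.5 of \cite{ULR}. Mohammadi, Massam and Letac \cite{MML} proposed $r_d$ as an approximation to $I_G/I_{G^e}$ in general. They showed that it is an upper bound and noted that it is exact in certain cases. The next proposition gives their bound in the form we need, together with all cases of equality.

\begin{prop}\label{prop:edge}
Let $\delta>-1$. If $K\sim\mathcal W_{G^e}(\delta)$, and $s$ is an independent gamma variable with shape $\delta+1+\half d$ and unit scale, then
\begin{equation}\label{edge}
I_G(\delta)=r_d(\delta)\,I_{G^e}(\delta)\;\mathbb E\big[\exp(-\xi^2/s)\big].
\end{equation}
Hence $I_G(\delta)\le r_d(\delta)I_{G^e}(\delta)$, with equality if and only if $u,v$ form a two-pair.
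\end{prop}

\begin{proof}
Put $T=\{u,v\}$, $R=S\cup Q$ and $\eta=\delta+\half d$. Blocks with an empty index set are to be omitted. For $K$ in the cone of $G$ or of $G^e$, the Schur complement of $K_{QQ}$ has the blocks
\begin{align*}
W&=K_{TT}-K_{TQ}K_{QQ}^{-1}K_{QT},\\
B&=K_{ST}-K_{SQ}K_{QQ}^{-1}K_{QT},\\
M&=K_{SS}-K_{SQ}K_{QQ}^{-1}K_{QS}.
\end{align*}
Let $Z=(K_{RR},K_{QT})$. It has the same range for both graphs, and it determines $M$ and $\xi$. For fixed $Z$, the passage from the free entries of $(K_{TT},K_{ST})$ to the corresponding entries of $(W,B)$ is a translation. Every entry of $K_{ST}$ is free, because $S$ consists of common neighbors. We may therefore substitute $B=M^{1/2}YW^{1/2}$, where $Y$ is a $d\times2$ matrix, with Jacobian $|M|\,|W|^{d/2}$. The matrix $K$ is positive definite exactly when $K_{RR}$, $W$ and $\Id_2-Y^{\mathsf T}Y$ are, and
\begin{align*}
|K|&=|K_{RR}|\,|W|\,|\Id_2-Y^{\mathsf T}Y|,\\
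\tr K&=\tr K_{RR}+\tr(K_{TQ}K_{QQ}^{-1}K_{QT})+\tr W .
\end{align*}
Thus $|K|^\delta e^{-\tr K}\dd K=\mu(\mathrm dZ,\mathrm dY)\,|W|^{\eta}e^{-\tr W}\dd W$, with the same measure $\mu$ for both graphs. For $G^e$ all three entries of $W$ are free. For $G$ only the diagonal entries are free, and the condition $K_{uv}=0$ reads $W_{uv}=-\xi$.

Now write
\begin{equation}\label{W}
W=\begin{pmatrix}s&w\\ w&t+w^2/s\end{pmatrix},\qquad s,t>0 .
\end{equation}
The measure $|K|^\delta e^{-\tr K}\dd K$ becomes
\begin{align}
&\mu(\mathrm dZ,\mathrm dY)\,(st)^\eta e^{-s-t}\,e^{-w^2/s}\dd s\dd t\dd w &&\text{for } G^e,\label{mGe}\\
&\mu(\mathrm dZ,\mathrm dY)\,(st)^\eta e^{-s-t}\,e^{-\xi^2/s}\dd s\dd t &&\text{for } G.\label{mG}
\end{align}
Let $\|\mu\|$ be the total mass of $\mu$. The mass of \eqref{mGe} is $\|\mu\|\sqrt\pi\,\Gamma(\eta+\frac32)\Gamma(\eta+1)$, and under $\mathcal W_{G^e}(\delta)$ the pair $(Z,Y)$ has law $\mu/\|\mu\|$. The mass of \eqref{mG} is $\|\mu\|\,\Gamma(\eta+1)^2\,\mathbb E[\exp(-\xi^2/s)]$. This proves \eqref{edge}. It also shows, by induction from \eqref{complete}, that all these integrals are finite.

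Equality holds if and only if $\xi=0$ almost everywhere. If $u,v$ form a two-pair, then no component of $G_Q$ has neighbors of both $u$ and $v$. Since $K_{QQ}^{-1}$ is block diagonal along these components, $\xi=0$. Otherwise, take a shortest path from $u$ to $v$ with interior in $Q$, and let $n$ be its number of interior vertices. Let $K$ be $\Id_p$ plus a small multiple $\varepsilon>0$ of the adjacency matrix of this path. Then $\xi=\varepsilon^2(-\varepsilon)^{n-1}/|K_{QQ}|\neq0$. As $\xi$ is a rational function of $Z$, it is non-zero almost everywhere.
\end{proof}

\subsection{The product formula}

A \emph{completion} of $G$ is a sequence of graphs $G=G_0\subset G_1\subset\dots\subset G_m$ on $V$ in which $G_m$ is complete and $G_i$ is $G_{i-1}$ with one edge $e_i$ added. Let $d_i$ be the number of common neighbors of the ends of $e_i$ in $G_{i-1}$. We speak of a \emph{two-pair completion} if the ends of each $e_i$ form a two-pair of $G_{i-1}$. We use two results from graph theory.
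\begin{itemize}
\item Every weakly chordal graph that is not complete has a two-pair (Hayward, Ho\`ang and Maffray \cite{HHM}).
\item If the ends of $e$ form a two-pair of $G$, then $G$ is weakly chordal if and only if $G^e$ is (Spinrad and Sritharan \cite{SS}).
\end{itemize}
Hence $G$ has a two-pair completion if and only if it is weakly chordal. Such a completion is obtained by joining arbitrary two-pairs until none is left, which takes $O(p^4)$ operations \cite{SS}.

\begin{thm}\label{thm:formula}
Let $\delta>-1$. For every graph $G$ and every completion of $G$,
\begin{equation}\label{bound}
I_G(\delta)\le \Ic(\delta)\prod_{i=1}^m r_{d_i}(\delta).
\end{equation}
Equality holds exactly for two-pair completions, so it can be attained if and only if $G$ is weakly chordal. In that case $I_G(\delta)$ is given by \eqref{formula} and \eqref{poly}, and for any two-pair completion
\begin{equation}\label{fast}
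A_G(x)=1+x+\dots+x^{p-1}+(1-x)\sum_{i=1}^m x^{d_i}.
\end{equation}
\end{thm}

\begin{proof}
The inequality and its cases of equality follow by applying Proposition~\ref{prop:edge} to each $e_i$. By \eqref{complete} and the definition of $r_d$, the right side of \eqref{bound} has the form \eqref{formula}, with the exponents given by the coefficients of the right side of \eqref{fast}. It remains to prove \eqref{fast}.

Fix $0<x<1$, and form a random set $U$ by keeping each vertex independently with probability $1-x$. A connected set $C$ is a component of $G_U$ with probability $(1-x)^{|C|}x^{|\partial C|}$. So $(1-x)A_G(x)$ is the expected number of components of $G_U$. For the complete graph this number is $1-x^p$.

Adding the edge $e=\{u,v\}$ lowers the number of components by one if $u$ and $v$ lie in different components of $G_U$, and otherwise leaves it unchanged. For a two-pair, the first case occurs exactly when $U$ contains $u$ and $v$ and none of their $d$ common neighbors. This event has probability $(1-x)^2x^d$. Hence $A_G(x)=A_{G^e}(x)+(1-x)x^d$, and \eqref{fast} follows.
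\end{proof}

\begin{example}
The graph $G_5$ of \cite{ULR} has the edges $12,14,15,23,34,35,45$. Adding $13$, $24$ and $25$ in this order is a two-pair completion with $(d_1,d_2,d_3)=(3,2,3)$. Thus $A_{G_5}(x)=1+x+2x^2+2x^3-x^4$, and
\[
I_{G_5}(\delta)=\pi^{7/2}\,
\frac{\Gamma(\delta+1)\,\Gamma(\delta+\frac32)\,\Gamma(\delta+2)^2\,\Gamma(\delta+\frac52)^2}{\Gamma(\delta+3)},
\]
in agreement with \cite[Example~2.6]{ULR}.
\end{example}

\begin{example}
Let $G$ be bipartite, and suppose that the vertices $u_1,\dots,u_n$ of one part have nested neighborhoods $N(u_1)\supseteq\dots\supseteq N(u_n)$. For $i=2,\dots,n$, join $u_i$ to $u_1,\dots,u_{i-1}$ in turn. When $u_i$ is joined to $u_h$, every neighbor of $u_i$ is a neighbor of $u_h$. So these vertices form a two-pair, with $d=\deg(u_i)+h-1$, where degrees refer to $G$. The resulting graph is chordal, and its constant is given by \cite[Corollary~2.3]{ULR}. The factors $r_d$ telescope, and we obtain
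\[
I_G(\delta)=\pi^{|E|/2}\prod_{w\in V}\Gamma\big(\delta+1+\half\deg(w)\big)
\prod_{i=1}^n\frac{\Gamma\big(\delta+\half(i+1)\big)}{\Gamma\big(\delta+\half(i+1+\deg(u_i))\big)} .
\]
For complete bipartite graphs this is \cite[Proposition~2.1]{ULR}.
\end{example}

\subsection{A direct sampler}

Fix a completion of $G$. Draw $K$ from the ordinary Wishart distribution $\mathcal W_{G_m}(\delta)$. Then, for $i=m,\dots,1$, carry out the following steps, using the notation in the proof of Proposition~\ref{prop:edge} for the graph $G_{i-1}$ and the edge $e_i$.
\begin{enumerate}
\item Compute $Z$, $Y$ and $\xi$ from $K$.
\item Draw independent gamma variables $s,t$ with shape $\delta+1+\half d_i$ and unit scale.
\item With probability $1-\exp(-\xi^2/s)$, abandon the run.
\item Otherwise define $W$ by \eqref{W} with $w=-\xi$, keep $Z$, and set
\[
K_{TT}=W+K_{TQ}K_{QQ}^{-1}K_{QT},\qquad
K_{ST}=M^{1/2}YW^{1/2}+K_{SQ}K_{QQ}^{-1}K_{QT}.
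\]
\end{enumerate}

\begin{thm}\label{thm:sampler}
Let $G$ be any graph and $\delta>-1$. Given that the run is not abandoned, its output has the distribution $\mathcal W_G(\delta)$. The probability of this event is the ratio of the left side of \eqref{bound} to the right side. In particular, for a weakly chordal graph and a two-pair completion, no run is abandoned, and an exact draw takes $O(p^5)$ arithmetic operations.
\end{thm}

\begin{proof}
Suppose that $K\sim\mathcal W_{G_i}(\delta)$ before the steps for $e_i$. By \eqref{mGe}, the law of $(Z,Y)$ is proportional to $\mu$. Given that step~3 is passed, the law of $(Z,Y,s,t)$ is therefore proportional to \eqref{mG}. Step~4 inverts the change of variables, so the new $K$ has the distribution $\mathcal W_{G_{i-1}}(\delta)$. By \eqref{edge}, step~3 is passed with probability $I_{G_{i-1}}/(r_{d_i}I_{G_i})$, and these probabilities multiply. There are fewer than $p^2$ edges $e_i$, and each requires $O(p^3)$ operations.
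\end{proof}

\section{Graphs that are not weakly chordal}\label{sec:converse}

We call a function of $\delta$ a \emph{gamma product} if it equals
\[
c\,b^{\delta}\prod_{i=1}^n\Gamma(\lambda_i\delta+\mu_i)^{n_i}
\]
for constants $c\ne0$ and $b>0$, positive rationals $\lambda_i$, complex numbers $\mu_i$ and integers $n_i$. It has \emph{unit slope} if every $\lambda_i$ equals $1$, as in \eqref{formula}. If $f$ is a gamma product, then $f(\delta+N)/f(\delta)$ is a rational function for some integer $N\ge1$. For unit slope one can take $N=1$.

The minimal graphs that are not weakly chordal are the cycles $C_k$ and their complements $\overline{C}_k$, for $k\ge5$. We compute $I_{\overline C_k}$ as a series, relate it to $I_{C_k}$, and then show that for $k\ge6$ neither is a gamma product.

\subsection{Some results from classical and $\ell$-adic analysis}\label{sec:tools}

We write $(a)_j=a(a+1)\cdots(a+j-1)$.

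\emph{Spherical harmonics.} Give the unit sphere of $\R^{2a+2}$ the uniform probability measure. By the Funk--Hecke formula \cite[Chapter~9]{AAR}, the operator with kernel $g(\theta\cdot\theta')$ acts on the harmonics of degree $l$ as multiplication by
\[
c_a\int_{-1}^1g(t)P_l(t)(1-t^2)^{a-1/2}\dd t,\qquad c_a=\frac{\Gamma(a+1)}{\sqrt\pi\,\Gamma(a+\half)} .
\]
Here $P_l$ is the Gegenbauer polynomial of index $a$, normalized by $P_l(1)=1$. These harmonics form a space of dimension $N_l=(a+l)(2a)_l/(a\,l!)=O(l^{2a})$. We have $P_{2j}(0)=(-1)^j(\half)_j/(a+\half)_j$ and $P_{2j+1}(0)=0$. Also $P_l(t)=O(l^{-a})$ uniformly for $|t|\le\half$; see \cite[Section~7.33]{Szego}.

\emph{Carlson's theorem.} A function that is analytic and of polynomial growth on $\re\delta\ge0$, and that vanishes at the positive integers, is identically zero \cite[Section~5.3]{Bailey}.

\emph{Analytic functions over $\C_\ell$.} Let $\ell$ be a prime, let $\C_\ell$ be the completion of an algebraic closure of $\Q_\ell$, and let $\ord$ be its valuation, with $\ord\ell=1$. We write $x\equiv y$ if $\ord(x-y)>0$. For an integer $s\ge0$ put
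\begin{align*}
\Omega_s&=\{a\in\C_\ell:\ \ord a\ge-1,\ \ord(a-c)\le s\text{ for all }c\in\Z_\ell\},\\
\mathcal U&=\{a\in\C_\ell:\ \ord(a-c)=0\text{ for all }c\in\Z_\ell\}.
\end{align*}
Each set is a closed disc with finitely many open discs removed, and each is invariant under translation by integers. An \emph{analytic function} on such a set is a uniform limit of rational functions with no poles in the set. We need two standard facts \cite[Chapter~2]{FvdP}.
\begin{enumerate}
\item[(A)] An analytic function on $\Omega_s$ that is not identically zero has finitely many zeros.
\item[(B)] An analytic function $f$ on $\mathcal U$ with $\ord f\ge0$ reduces to a rational function over $\overline{\F}_\ell$ whose finite poles lie in $\F_\ell$. If this reduction is non-zero and vanishes at a point of $\overline\F_\ell\setminus\F_\ell$, then $f$ has a zero in $\mathcal U$.
\end{enumerate}

\subsection{Cycles and their complements}

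For a graph $H$, let $X$ be the symmetric matrix with entries $x_e$ on the edges $e$ of $H$ and zeros elsewhere. The substitution $K=\Lambda^{1/2}(\Id_p+X)\Lambda^{1/2}$, with $\Lambda$ diagonal, gives
\begin{equation}\label{scale}
I_H(\delta)=J_H(\delta)\prod_{i=1}^p\Gamma\big(\delta+1+\half\deg(i)\big),
\qquad
J_H(\delta)=\int_{\Id_p+X\succ0}|\Id_p+X|^\delta\dd x .
\end{equation}
The region of integration is bounded, and on it $|\Id_p+X|\le1$, with equality only at $x=0$.

For $k\ge5$ define
\begin{equation}\label{F}
F_k(a)=\sum_{j=0}^\infty t_j(a),\qquad
t_j(a)=(-1)^{jk}\,\frac{a+2j}{a}\,\frac{(a)_j}{j!}\left(\frac{(\half)_j}{(a+\half)_j}\right)^{k-1}.
\end{equation}
Let $\re a\ge1$ and put $u_j=(\half)_j/(\re a+\half)_j$. Then $|t_j(a)|\le(2j+1)u_j^{k-2}$, and $u_j\le u_n(2n+1)/(2j+1)$ for $j\ge n$. Taking $n=0$ shows that the series converges uniformly, so $F_k$ is bounded on this half-plane and analytic in its interior. In general, the terms with $j\ge n$ sum to $O(a^{-(k-2)n})$ as $a\to+\infty$. Thus $F_k$ has an asymptotic expansion $\widehat F_k\in\Q[[1/a]]$, which is the formal sum of the expansions of the $t_j$ at infinity.

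\begin{prop}\label{prop:antihole}
Let $k\ge5$, $\delta>-1$ and $a=\delta+\half(k-1)$. With $\Ic$ taken on $k$ vertices,
\begin{equation}\label{antihole}
I_{\overline C_k}(\delta)=\Ic(\delta)\left(\frac{\Gamma(a)}{\sqrt\pi\,\Gamma(a+\half)}\right)^{k}F_k(a).
\end{equation}
\end{prop}

\begin{proof}
First let $\delta$ be a positive integer. The Gram matrix of $k$ independent uniform unit vectors $\theta_1,\dots,\theta_k$ in $\R^{2a+2}$ has density proportional to the $\delta$th power of its determinant. Hence the inner products $\theta_i\cdot\theta_{i+1}$, with indices modulo $k$, have a continuous joint density $\varphi$, and $\varphi(0)=J_{\overline C_k}(\delta)/J_{\mathrm{complete}}(\delta)$. By \eqref{scale},
\[
I_{\overline C_k}(\delta)/\Ic(\delta)=a^{-k}\varphi(0).
\]
Let $L_\varepsilon$ be the operator with kernel $(2\varepsilon)^{-1}\mathbf 1\{|\theta\cdot\theta'|<\varepsilon\}$. The trace of $L_\varepsilon^k$ is the average of $\varphi$ over $(-\varepsilon,\varepsilon)^k$. The eigenvalue of $L_\varepsilon$ in degree $l$ tends to $c_aP_l(0)$ as $\varepsilon\to0$, and it is $O(l^{-a})$ uniformly for $\varepsilon\le\half$. Since $(k-2)a>1$, dominated convergence gives
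\[
\varphi(0)=c_a^k\sum_{j\ge0}N_{2j}P_{2j}(0)^k=c_a^kF_k(a).
\]
In the last step we used $(2a)_{2j}/(2j)!=(a)_j(a+\half)_j/(j!\,(\half)_j)$. This proves \eqref{antihole} for positive integers $\delta$.

Now divide \eqref{antihole} by $\Gamma(a)^k$. The left side becomes $J_{\overline C_k}(\delta)$. Both sides are analytic for $\re\delta>-1$ and, by Stirling's formula, of polynomial growth for $\re\delta\ge0$. Carlson's theorem completes the proof.
\end{proof}

The graphs $C_5$ and $\overline C_6$ are also treated in \cite{WMK}. For $C_5$, which is its own complement, the series \eqref{F} can be summed by classical means.

\begin{cor}\label{cor:pentagon}
For $\delta>-1$,
\begin{equation}\label{pentagon}
I_{C_5}(\delta)=\pi^{7/2}\,
\frac{\Gamma(\delta+1)\,\Gamma(\delta+\frac32)\,\Gamma(\delta+2)^5}{2^{2\delta+3}\,\Gamma\big(\half(\delta+3)\big)^4}.
\end{equation}
The function $I_{C_5}(\delta+1)/I_{C_5}(\delta)$ is not rational.
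\end{cor}

\begin{proof}
The series $F_5$ is a very well-poised ${}_6F_5$ at $-1$. Whipple's transformation of such a series \cite[Section~4.4]{Bailey}, followed by Whipple's summation theorem \cite[Section~3.4]{Bailey}, gives
\[
F_5(a)=\frac{\Gamma(a+\half)^2}{\Gamma(a)\Gamma(a+1)}\;
{}_3F_2\big(\half,\half,a;\,a+\half,a+\half;\,1\big)
=\frac{\pi\,2^{1-2a}\,\Gamma(a+\half)^4}{\Gamma(a)\,\Gamma(a+1)\,\Gamma\big(\half(a+1)\big)^4}.
\]
Substituting this in \eqref{antihole}, with $a=\delta+2$, gives \eqref{pentagon}. The ratio in question is a polynomial times $\Gamma(\half(\delta+3))^4/\Gamma(\half(\delta+4))^4$, so its continuation has infinitely many poles.
\end{proof}

The next lemma lets us pass from a graph to its complement. Its second half starts from the Fourier representation of \cite{WMK}; Laplace expansions of that representation appear in \cite{WMK2}.

\begin{lem}\label{lem:recip}
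Let $H$ be a graph with $p$ vertices and $n$ edges, and put $\gamma=\delta+\half(p+1)$. There is a formal series $\Phi_H(z)\in1+z^{-1}\Q[[z^{-1}]]$ such that, as $\delta\to+\infty$, we have the asymptotic expansions
\[
J_H(\delta)\sim(\pi/\delta)^{n/2}\,\Phi_H(\delta),
\qquad
\frac{I_{\overline H}(\delta)}{\Ic(\delta)}\sim(\pi\gamma)^{-n/2}\,\Phi_H(-\gamma).
\]
\end{lem}

\begin{proof}
Near $x=0$ we have
\[
\log|\Id_p+X|=-\sum_e x_e^2+h(x),\qquad h(x)=\sum_{r\ge3}\frac{(-1)^{r-1}}{r}\tr X^r .
\]
Define $\Phi_H(z)$ by expanding $\exp(zh(x))$, replacing each monomial $\prod_e x_e^{2j_e}$ by $\prod_e(\half)_{j_e}z^{-j_e}$, and discarding all other monomials. Since $h$ vanishes to third order, each power of $1/z$ receives finitely many terms. The replacement is the rule for the moments of independent normal variables of variance $1/(2z)$. So the first expansion is the one given by Laplace's method for \eqref{scale}.

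For $\delta>0$, the ratio $I_{\overline H}/\Ic$ is the value at the origin of the continuous joint density of the entries $K_e$, $e\in E(H)$, of an ordinary Wishart matrix. This matrix satisfies $\mathbb E\exp(i\tr(XK))=\det(\Id_p-iX)^{-\gamma}$, and $\tr(XK)=2\sum_e x_eK_e$. The modulus of $\det(\Id_p-iX)$ is at least $(1+2\sum_e x_e^2)^{1/2}$. Hence, for large $\delta$, Fourier inversion gives
\[
\frac{I_{\overline H}(\delta)}{\Ic(\delta)}=\pi^{-n}\int_{\R^n}\det(\Id_p-iX)^{-\gamma}\dd x ,
\]
and the part of the integral outside any neighborhood of $0$ is exponentially small. Near $0$ the integrand is $\exp(-\gamma\sum_e x_e^2)\exp(-\gamma h(-ix))$. Laplace's method now replaces $(-ix_e)^{2j}$ by $(\half)_j(-\gamma)^{-j}$. This is the rule defining $\Phi_H$, with $z=-\gamma$.
\end{proof}

\subsection{The characterization}

We can now state the main results of this section.

\begin{thm}\label{thm:cycles}
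Let $k\ge6$, and let $G$ be $C_k$ or $\overline C_k$. There is no integer $N\ge1$ for which $I_G(\delta+N)/I_G(\delta)$ is a rational function of $\delta$. In particular, $I_G$ is not a gamma product.
\end{thm}

\begin{thm}\label{thm:main}
For a graph $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is weakly chordal.
\item[(b)] For every induced subgraph $H$ of $G$, the constant $I_H$ is a gamma product of unit slope.
\item[(c)] For every induced subgraph $H$ of $G$, the mean $I_H(\delta+1)/I_H(\delta)$ of $|K|$ under $\mathcal W_H(\delta)$ is a rational function of $\delta$.
\end{enumerate}
If $G$ has no induced $5$-cycle, these conditions are also equivalent to the following.
\begin{enumerate}
\item[(d)] For every induced subgraph $H$ of $G$, the constant $I_H$ is a gamma product.
\end{enumerate}
\end{thm}

By \eqref{pentagon}, the assumption before (d) cannot be dropped. The first example below shows that (b) and (c) cannot be restricted to $H=G$. Both examples use the following formula. If $H$ has $p$ vertices and $H^+$ is obtained by adding a vertex adjacent to all of them, then
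\begin{equation}\label{cone}
I_{H^+}(\delta)=\pi^{p/2}\,\Gamma(\delta+1)\,I_H(\delta+\half).
\end{equation}
To see this, replace the new diagonal entry by its Schur complement. The integral over the new row is then a gamma integral times a Gaussian integral.

\begin{example}
Let $G$ be the disjoint union of $C_5$ and $C_5^{++}$. It has twelve vertices and is not weakly chordal. By \eqref{cone},
\[
I_G(\delta)=\pi^{11/2}\,\Gamma(\delta+1)\,\Gamma(\delta+\tfrac32)\,I_{C_5}(\delta)\,I_{C_5}(\delta+1).
\]
The duplication formula gives $\Gamma(\half(\delta+3))\Gamma(\half(\delta+4))=2^{-\delta-2}\sqrt\pi\,\Gamma(\delta+3)$. So, by \eqref{pentagon},
\[
I_G(\delta)=\pi^{21/2}\,\Gamma(\delta+1)^2\,\Gamma(\delta+\tfrac32)^2\,\Gamma(\delta+2)^6\,\Gamma(\delta+\tfrac52)\,\Gamma(\delta+3),
\]
which is a gamma product of unit slope.
\end{example}

\begin{example}
Grids are singled out in \cite{ULR} as a class for which formulas would be useful. The $2\times n$ grids are weakly chordal, so \eqref{formula} applies to them. In the $3\times3$ grid $G$, each corner forms a two-pair with the center, with $d=2$. Adding these four edges gives $C_8^+$, so
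\[
I_G(\delta)=\pi^4\,\Gamma(\delta+1)\,r_2(\delta)^4\,I_{C_8}(\delta+\half).
\]
By Theorem~\ref{thm:cycles}, this is not a gamma product.
\end{example}

Both theorems rest on the following arithmetic statement. A gamma product has only finitely many families of zeros up to integer translation. We show that the series \eqref{F}, summed $\ell$-adically, has infinitely many.

\begin{prop}\label{prop:adic}
Let $k\ge6$ and $N\ge1$. The formal series $\widehat F_k(a+N)/\widehat F_k(a)$ is not the expansion of a rational function.
\end{prop}

\begin{proof}
Put $m=k-2\ge4$. The odd one of the numbers $m-1$ and $m-2$ is at least $3$ and is prime to $m$. So we can fix an odd prime $\ell$ with
\[
\ell<m,\qquad \ell\nmid m .
\]
Since $(\half)_j/j!=4^{-j}\binom{2j}{j}$, we have $\ord(\half)_j\ge\ord j!$. Hence the number $\kappa_j=(\half)_j^{k-1}/j!$ satisfies
\begin{equation}\label{kappa}
\ord\kappa_j\ \ge\ m\ord(\half)_j\ \ge\ m\ord j!\ =\ \frac{mj}{\ell-1}-O(\log j).
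\end{equation}

\emph{Step 1: the series \eqref{F} converges uniformly on each $\Omega_s$.}
Let $a\in\Omega_s$. If $\ord a<0$, then $\ord t_j(a)\ge\ord\kappa_j$. Suppose that $\ord a\ge0$. For $c\in\Z_\ell$,
\[
\ord(a+c)_j=\int_0^s\#\{0\le i<j:\ \ord(a+c+i)>y\}\dd y .
\]
For each $y\ge0$, the set $\{c'\in\Z_\ell:\ord(a+c')>y\}$ is either empty or a coset of $\ell^{\lfloor y\rfloor+1}\Z_\ell$. In the first case the integrand is zero for every $c$. In the second it differs from $j\ell^{-\lfloor y\rfloor-1}$ by at most $1$ for every $c$. So there is a number $\vartheta=\vartheta(a)\le(1-\ell^{-s})/(\ell-1)$ such that
\[
\big|\ord(a+c)_j-\vartheta j\big|\le s\qquad\text{for all }c\in\Z_\ell\text{ and }j\ge0 .
\]
Taking $c=0$ and $c=\half$, and using $\ord a\le s$, we obtain
\[
\ord t_j(a)\ge\ord\kappa_j-m\vartheta j-(k+1)s .
\]
By \eqref{kappa}, this tends to infinity uniformly in $a$. The sum $F$ of the series is therefore analytic on every $\Omega_s$. The expansion of each $t_j$ at infinity has coefficients in $\Z_\ell$, so $\widehat F_k(a)$ converges to $F(a)$ when $\ord a=-1$.

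\emph{Step 2: the reduction of $F$ on $\mathcal U$ has a zero outside $\F_\ell$.}
On $\mathcal U$ we have $\ord t_j=\ord\kappa_j$. By \eqref{kappa}, this is non-negative, and it is positive for $j\ge\half(\ell+1)$. So $F$ reduces to the finite sum $\bar F=\sum_{j<\ell/2}\bar t_j$, a rational function over $\F_\ell$ with all poles in $\F_\ell$. At infinity,
\[
\bar F(a)=1+(-1)^k2^{1-k}a^{-m}+O(a^{-m-1}).
\]
Since $\ell\nmid m$, the logarithmic derivative $\bar F'/\bar F$ vanishes at infinity to order exactly $m+1$. Suppose that all zeros of $\bar F$ lay in $\F_\ell$. Then $\bar F'/\bar F$ would be a non-zero polynomial divided by $a^\ell-a$, so it would vanish at infinity to order at most $\ell$. This contradicts $\ell<m$.

\emph{Step 3: for each $s\ge0$, the function $F$ has a zero $a_s\in1+\ell^s\mathcal U$.}
From \eqref{F} we have $t_j(1+z)=(1+2z)^{k-1}(1+z)^{-1}\tau_j(z)$, where
\begin{equation}\label{tau}
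\tau_j(z)=(-1)^{jk}\,\frac{2j+1+z}{(2j+1+2z)^{k-1}}\;
\prod_{i=1}^{j}\Big(1+\frac zi\Big)\prod_{i=0}^{j-1}\Big(1+\frac{2z}{2i+1}\Big)^{1-k}.
\end{equation}
Put $\tau=\sum_j\tau_j$ and $q=\ell^s$, and let $z=qy$ with $y\in\mathcal U$. Note that $1+q\,\mathcal U\subset\Omega_s$.

In the two products in \eqref{tau}, every factor whose denominator is not divisible by $q$ is $\equiv1$. The remaining factors multiply to
\[
\prod_{i=1}^{j'}\Big(1+\frac yi\Big)\prod_{i=0}^{j''-1}\Big(1+\frac{2y}{2i+1}\Big)^{1-k},
\]
where $j'=\lfloor j/q\rfloor$ and $j''$ is the number of positive odd multiples of $q$ below $2j$. Since $j''\ge j'$, this expression has valuation $(k-1)\ord(\half)_{j''}-\ord j'!\ge0$.

If $q\nmid2j+1$, the fraction in \eqref{tau} has valuation $-m\ord(2j+1)>-ms$. Hence $q^m\tau_j(qy)\equiv0$. If $q\mid2j+1$, then $2j+1=q(2j'+1)$ and $j''=j'$. In this case
\[
q^m\tau_j(qy)\equiv\epsilon\,\tau_{j'}(y),\qquad \epsilon=(-1)^{k(q-1)/2}.
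\]
Every $j'\ge0$ arises in this way from exactly one $j$. Summing over $j$ gives
\[
q^m\tau(qy)\equiv\epsilon\,\tau(y)\qquad(y\in\mathcal U).
\]
The reduction of $\tau(y)$ is $(1+y)(1+2y)^{1-k}\bar F(1+y)$. It is non-zero, and by Step~2 it vanishes at a point outside $\F_\ell$. By (B), the analytic function $y\mapsto q^m\tau(qy)$ has a zero $y_s\in\mathcal U$. Then $a_s=1+qy_s$ is a zero of $F$.

\emph{Step 4: conclusion.}
Suppose that $\widehat F_k(a+N)/\widehat F_k(a)$ is the expansion of a rational function. Its coefficients are rational, so there are non-zero polynomials $f,g\in\Q[a]$ with $g(a)\widehat F_k(a+N)=f(a)\widehat F_k(a)$. By Step~1, the identity
\[
g(a)F(a+N)=f(a)F(a)
\]
holds at the infinitely many points with $\ord a=-1$. By (A), it holds on every $\Omega_s$.

We have $\max_{c\in\Z_\ell}\ord(a_s-c)=s$, so the cosets $a_s+\Z$ are distinct. Choose $s$ such that $a_s+\Z$ contains no root of $g$. The identity then shows that $F$ vanishes at $a_s,\ a_s+N,\ a_s+2N,\dots$. These are infinitely many points of $\Omega_s$, while $F$ is not identically zero by Step~2. This contradicts (A).
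\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Suppose that $I_G(\delta+N)/I_G(\delta)$ is rational. If $G=\overline C_k$, then \eqref{antihole} shows that $F_k(a+N)/F_k(a)$ is rational, because all gamma factors there have unit slope. Passing to asymptotic expansions contradicts Proposition~\ref{prop:adic}.

Now let $G=C_k$, and write $\Phi=\Phi_{C_k}$. By \eqref{scale} and the first expansion in Lemma~\ref{lem:recip}, the formal series
\[
\rho(z)=(1+N/z)^{-k/2}\,\Phi(z+N)/\Phi(z)
\]
is the expansion of a rational function. Put $\psi(\delta)=I_{\overline C_k}(\delta)/\Ic(\delta)$. By the second expansion in the lemma,
\[
\frac{\psi(\delta)}{\psi(\delta+N)}\sim
\Big(\frac{\gamma+N}{\gamma}\Big)^{k/2}\frac{\Phi(-\gamma)}{\Phi(-\gamma-N)}=\rho(-\gamma-N).
\]
By \eqref{antihole}, the series $\widehat F_k(a)/\widehat F_k(a+N)$ is then the expansion of a rational function. This again contradicts Proposition~\ref{prop:adic}.
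\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Induced subgraphs of weakly chordal graphs are weakly chordal, so (a) implies (b) by Theorem~\ref{thm:formula}. Clearly (b) implies (c) and (d). If (a) fails, then $G$ has an induced subgraph $C_k$ or $\overline C_k$ with $k\ge5$. For $k=5$, condition (c) fails by Corollary~\ref{cor:pentagon}. For $k\ge6$, both (c) and (d) fail by Theorem~\ref{thm:cycles}.
\end{proof}

\section{Discussion}\label{sec:discussion}

For a diagonal scale matrix, the two properties that make chordal graphs convenient, an explicit normalizing constant and a direct sampler, both hold on the class of weakly chordal graphs. By Theorem~\ref{thm:main}, this is the largest class closed under induced subgraphs on which the constant is a gamma product of unit slope.

If the prior on graphs is supported on this class, the joint posterior density of $(G,K)$ is known up to a single constant that does not depend on $G$. Reversible jump algorithms can then be run with exact acceptance probabilities and without exchange steps. Outside the class, Theorem~\ref{thm:sampler} still gives exact draws, and its success probability measures the accumulated error of the approximation of \cite{MML}. We have no polynomial bound on its running time there. Our formulas do not cover $I_G(\delta,D)$ for general $D$, which is needed to integrate $K$ out of the posterior.

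Two questions remain open. The first is to describe the graphs with induced $5$-cycles that satisfy condition (d) of Theorem~\ref{thm:main}. The second is whether a single graph with an induced $C_k$ or $\overline C_k$, $k\ge6$, can have a gamma product as its constant. The example on twelve vertices depends on the exceptional formula \eqref{pentagon}, and we expect that no such graph exists.

\end{document}
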